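# Finding a minimum-weight basis of a matroid with linearly many comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanna, Putterman and Song have shown that a minimum spanning tree can be found deterministically with a linear number of comparisons between edge weights. The corresponding question for arbitrary matroids is open. The standard deterministic method uses $O(m\log r)$ comparisons for a matroid of rank $r$ on $m$ elements.

We show that $O(m+k\log\log k)$ comparisons suffice, where $k$ is the smaller of the rank and the corank. The question therefore has a positive answer for all matroids with $k=O(m/\log\log m)$, whatever their structure. We do not settle the remaining, nearly balanced, case. As a step in the proof, we show that listing the optimal basis in order of weight takes $\Theta(m+r\log r)$ comparisons for every loopless matroid.

## 1. Introduction

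Let $M$ be a matroid of rank $r$ on a set $E$ of $m$ weighted elements. If ties are broken by a fixed numbering, the weights give a linear order $<$ on $E$. The greedy algorithm runs through $E$ in this order and keeps each element not spanned by the earlier ones. The result is the *minimum basis* $B$. It is the only basis for which every $e\notin B$ is the heaviest element of its fundamental circuit $C(e)\subseteq B\cup\{e\}$.

Suppose that $M$ is known but the order is not. How many comparisons are needed to find $B$, if all other computation is free? There are fewer than $2^m$ possible answers, so one may hope that $O(m)$ comparisons are always enough.

For graphic matroids this is the minimum spanning tree problem. Karger, Klein and Tarjan [7] gave a randomized linear algorithm, and Chazelle [2] gave a deterministic one which is within an inverse Ackermann factor of linear. Pettie and Ramachandran [12] showed that, for graphs, the optimal number of comparisons determines the optimal running time. The deterministic linear bound was recently proved by Khanna, Putterman and Song [8]; see Zadeh [13] for explicit constants.

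A general matroid has no vertices at which to start a local search, and much less is known. One can maintain a sorted basis and insert the elements by binary search, using $O(m\log(r+1))$ comparisons. Even the verification of a proposed basis is nontrivial: it is an instance of the set maxima problem of Graham, Yao and Yao [5]. Goddard, Kenyon, King and Schulman [4] solved that problem with a linear expected number of comparisons. Combined with Karger's sampling theorem [6], this gives a randomized linear bound for finding $B$ when, say, $m\ge r\log^2 r$. The first deterministic improvement on sorting for set maxima is due to Miltersen [10], who deduces that a *given* basis can be verified with $O(m\log\log m)$ comparisons.

Our result is the following.

**Theorem 1.** *Let $M$ be a matroid of rank $r$ on $m$ elements, and let $k=\min(r,m-r)$. A deterministic algorithm can find the minimum basis of $M$ with*
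$$O\bigl(m+k\log\log(k+4)\bigr)$$
*comparisons, where the implied constant is absolute. In particular, $O(m)$ comparisons suffice whenever the rank or the corank is $O(m/\log\log m)$.*

The linear bound is best possible, as uniform matroids show. I have not found in the literature a deterministic linear bound for arbitrary matroids which allows even $r=\sqrt m$. The theorem falls short of the full question when both $r$ and $m-r$ are much larger than $m/\log\log m$.

The algorithms keep a weighted list of guesses about the order, and choose comparisons which reduce the total weight by a constant factor. This method goes back to Fredman [3], and the reweighting is in the manner of Littlestone and Warmuth [9]. The closest earlier work is Miltersen's [10], which also uses weighted voting. From it we take the recursive halving of a graph with small components set aside, and the encoding of such a recursion by a spanning forest.

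Miltersen's algorithm computes exact medians and spends a factor $\log\log m$ on every element. To make the dependence on $m$ linear, we replace the medians by pivots chosen in a preliminary pass. We also show that a cut can be determined exactly while many elements have only a lower bound on their weight.

Section 2 proves the bound $O(m+r\log m)$, which is optimal if the basis must also be sorted. Section 3 obtains Theorem 1 by cutting $M$ into pieces of logarithmic size and applying that bound to each piece. Two counting estimates used there are proved in section 4.

## 2. The main construction

Loops can be deleted without comparisons, so we assume that $M$ has none and that $m\ge2$. Logarithms are to base 2, and $s=\lceil\log m\rceil$.

The *position* of an element is its place, from $1$ to $m$, in the order. At any point in an algorithm, an order is *possible* if it agrees with the comparisons made so far. A statement is *known* if it holds in every possible order.

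For $e\in B$ let $d(e)=e$, and for $e\notin B$ let $d(e)$ be the heaviest element of $C(e)\setminus\{e\}$. Thus $e$ first becomes spanned when the greedy algorithm accepts $d(e)$, and $d(e)\le e$.

We will maintain a sorted list of elements $p_1<\dots<p_t$, called *pivots*, which is initially empty. The pivots divide $E$ into *slots*
$$S_i=\{e: p_i<e\le p_{i+1}\}\qquad(0\le i\le t),$$
where $p_0=-\infty$ and $p_{t+1}=+\infty$. To *probe* an element at a slot is to compare it with the two ends of that slot. If the element lies in the slot, we *file* it there. Otherwise we learn on which side it lies. Whenever a slot has $2s$ filed elements, we make the $s$th lightest of them a new pivot, and distribute them between the two resulting slots.

**Lemma 2.** *At most $m/s$ pivots are created, at a total cost of $O(m)$ comparisons. Between probes, each slot has fewer than $2s$ filed elements.*

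*Proof.* A slot produced by a split has at least $s$ filed elements, which bounds the number of pivots. Each split costs $O(s)$ comparisons by linear selection [1]. The last assertion follows from the splitting rule. ∎

A *forecast* is a sequence of $\lfloor m/s\rfloor$ numbers from $\{1,\dots,m\}$. It is *correct* for an order if, for each pivot created so far, the $j$th pivot to be created has the position given by the $j$th term. There are at most $m^{m/s}\le2^m$ forecasts. A correct forecast tells us which positions belong to each slot. This will allow a fixed collection of guesses to refer to pivots which are chosen adaptively.

To avoid confusion with the weights of elements, we call the weight of a guess its *mass*. Suppose each guess in some collection names a slot or a number. A *median* is one of the named values such that the guesses naming values at most it, and the guesses naming values at least it, each carry at least half the mass of the collection.

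**Proposition 3.** *The minimum basis can be found, in increasing order, with $O(m+r\log m)$ comparisons.*

*Proof.* A guess consists of an ordered basis $(b_1,\dots,b_r)$, a position for each $b_j$, and a forecast. There are at most $m^{2r}2^m$ guesses. A guess is *live* if, for some possible order, it gives the sorted minimum basis and its positions correctly and has a correct forecast. There is always a live guess, and a guess which ceases to be live never becomes live again.

A live guess determines $d(e)$ for each $e$, and assigns a slot to $d(e)$. Say that $e$ is *settled* for the guess if either $e$ is filed, or $e$ is known to lie to the right of the slot assigned to $d(e)$. A split can only shrink the assigned slot, so a settled element remains settled.

Give a live guess mass $2^u$, where $u$ is its number of unsettled elements, and give other guesses mass $0$. The total mass starts at no more than $m^{2r}4^m$. It never increases, and it is always at least $1$.

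Suppose we have found the first $j<r$ elements of $B$. Call an element a *candidate* if they do not span it, and let $S$ be the leftmost slot which contains a candidate in some possible order. There are two cases.

First suppose that every candidate which may lie in $S$ is filed. These candidates do lie in $S$, and all other candidates lie to its right. We find the lightest of them with fewer than $2s$ comparisons. It is the next element of $B$.

Otherwise, choose an unfiled candidate $e$ which may lie in $S$. In every possible order $d(e)$ is also a candidate, so every live guess assigns it to $S$ or to a later slot. Hence $e$ is unsettled for *every* live guess. Probe $e$ at a median $S'$ of the slots assigned to $d(e)$.

- If $e$ lies in $S'$, it is filed, and every mass is at least halved.
- If $e$ lies to the right of $S'$, it becomes settled for all surviving guesses which assigned $d(e)$ to $S'$ or to an earlier slot.
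- If $e$ lies to the left of $S'$, all guesses which assigned $d(e)$ to $S'$ or to a later slot cease to be live, since $d(e)\le e$.

In each case at most $3/4$ of the total mass remains. There are therefore $O(m+r\log m)$ probes. The first case occurs $r$ times and costs $O(rs)$ in all, and Lemma 2 accounts for the remaining comparisons. ∎

Since $r\log(m/r)\le m$, this bound is $O(m+r\log r)$. It is optimal for every loopless matroid. The first element of the sorted basis is the minimum of $E$, which takes $m-1$ comparisons to find, and there are at least $r!$ possible outputs.

Two features of the proof will be needed again. First, a guess does not say where a rejected element lies, but only gives a lower bound for it. Second, by working on an unspanned element with the lowest known lower bound, we get a comparison which is relevant to all guesses at once. The expensive feature is that a guess spends $\log m$ bits on each basis element, and we now reduce this.

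## 3. Cutting the matroid into small pieces

The goal of this section is the following decomposition.

**Proposition 4.** *One can find disjoint nonempty sets $K_1,\dots,K_n\subseteq E$, and a loopless matroid on each of them, such that:*

1. *$B\subseteq K_1\cup\dots\cup K_n$, and $B\cap K_i$ is the minimum basis of the matroid on $K_i$;*
2. *the sets $K_i$ with more than $4s$ elements have total size at most $m/2$.*

*The number of comparisons used is $O(m+n\log s)$.*

Let $G_B$ be the directed graph on $E$ with an arc $b\to e$ whenever $e\notin B$ and $b\in C(e)\setminus\{e\}$. Every arc goes from a lighter element to a heavier one. Connectivity will always refer to the underlying undirected graph.

We use one standard fact [11, §4.3]: for any basis of a matroid, the components of the graph formed in this way from its fundamental circuits are the connected components of the matroid. In particular, they do not depend on the basis.

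We begin by choosing the pivots. Given an order and a division of it into slots, a *cluster* is a component of the subgraph of $G_B$ induced on one slot. It is *large* if it has more than $4s$ elements. The *marking* of the order and division is the partial function on $E$ which sends each member of a large cluster to the position of the lightest element of that cluster. In section 4 we will prove:

**(A)** *There are at most $2^{7m}$ markings, taken over all orders and all divisions into slots.*

**Lemma 5.** *With $O(m)$ comparisons one can find a sorted list of pivots for which the large clusters contain at most $m/2$ elements in all.*

*Proof.* A guess now consists of a marking $\psi$ and a forecast. It is live if, in some possible order, the forecast is correct and each $e\in\operatorname{dom}\psi$ lies in the same slot as the element at position $\psi(e)$. A live guess thus assigns a slot to each element that it marks.

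A guess which is live at some time was live at all earlier times, because slots are only subdivided. The marking of the true order and the current slots, together with a correct forecast, is always live. Give each guess initial mass $1$, and reduce its mass to $0$ when it ceases to be live. Let $\Lambda=2^{36}$.

Treat the elements one at a time. As long as $e$ is unfiled and the guesses marking $e$ carry at least $1/\Lambda$ of the total mass, probe $e$ at a median of the slots which these guesses assign to it. If we stop with $e$ still unfiled, multiply the mass of each guess marking $e$ by $\Lambda$. Then go on to the next element.

Each multiplication at most doubles the total mass. A probe which does not file $e$ eliminates at least half the mass of the guesses marking $e$. Hence, after $f$ such probes, the total mass is at most
$$2^{8m}\cdot2^m\cdot\Bigl(1-\frac1{2\Lambda}\Bigr)^f.$$
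It is also at least $1$, so $f=O(m)$. There are at most $m$ other probes, so the whole procedure costs $O(m)$ by Lemma 2.

At the end, suppose that $u$ members of large clusters are unfiled. The guess given by the true order and the final slots has been live throughout, and its mass is $\Lambda^u$. Thus $\Lambda^u\le2^{9m}$, and $u\le m/4$. A large cluster has fewer than $2s$ filed elements, so more than half of its members are unfiled. The large clusters therefore contain at most $2u\le m/2$ elements. ∎

From now on these pivots are fixed. There are at most $m\le2^s$ slots, and we add empty slots on the right to make exactly $2^s$. Let $\sigma(e)$ be the index of the slot containing $e$, and let
$$\tau(e)=\sigma(d(e)).$$
Then $\tau(e)\le\sigma(e)$, with equality for $e\in B$. Both $\sigma$ and $\tau$ are nondecreasing along arcs of $G_B$. Any question of the form "is $\sigma(e)\ge a$?" costs at most one comparison.

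Following Miltersen [10], we halve the range of slots repeatedly and set small components aside. A *cell* is a set $K\subseteq E$ together with an interval $J$ of slot indices.

- The cells of depth $0$ are the components of $G_B$, each with $J=\{0,\dots,2^s-1\}$.
- A cell is *terminal* if $|K|\le4s$ or $|J|=1$.
- If a cell is not terminal, divide $J$ into its left and right halves. For each half $J'$, the components of the graph induced on $\{e\in K:\tau(e)\in J'\}$ are cells of the next depth, with interval $J'$.

The terminal cells partition $E$. Note that $e$ and $d(e)$ belong to the same cells, since they are equal or adjacent and have the same value of $\tau$.

Each cell carries a minor $M_K$ of $M$ with the following property:
$$B\cap K\text{ is a basis of }M_K,\text{ and each }e\in K\setminus B\text{ has fundamental circuit }C(e)\cap K.\tag{$*$}$$
At depth $0$, take the restriction of $M$. For a nonterminal cell, let $F$ be the set of $e\in K$ for which $\tau(e)$ is in the left half of $J$. An element $e\in K\setminus B$ is spanned by $B\cap F$ in $M_K$ exactly when $d(e)\in F$, that is, exactly when $e\in F$. So $F$ is the flat of $M_K$ spanned by $B\cap F$. It follows that the restriction $M_K|F$ and the contraction $M_K/F$ satisfy $(*)$ on their ground sets. Their connected components are the matroids of the next cells.

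By $(*)$, each $M_K$ is loopless and has minimum basis $B\cap K$. Moreover, once $M_K$ and $F$ are known, the next cells and their matroids can be computed without knowing $B$.

Let $J(e)$ be the interval of the terminal cell containing $e$. Since $\sigma(e)\ge\tau(e)\in J(e)$, either $\sigma(e)\in J(e)$ or $\sigma(e)>\max J(e)$. In the second case call $e$ *late*. No element of $B$ is late.

The *record* of an order consists of $B$, the terminal cells with their intervals, and the set of late elements. The second estimate to be proved in section 4 is:

**(B)** *There are at most $2^{8m}s^q$ records with exactly $q$ terminal cells.*

**Lemma 6.** *The terminal cells and their matroids can be found with $O(m+q\log s)$ comparisons, where $q$ is the number of terminal cells for the true order.*

*Proof.* A record makes the following *claims*. For a late element $e$ it claims that $\sigma(e)\ge\max J(e)+1$. For any other element it claims that $\sigma(e)\ge\min J(e)$ and that $\sigma(e)\le\max J(e)$. A claim is *open* if it is not yet known.

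Call a record live if it is the record of a possible order. Give a live record mass $s^{-q'}2^u$, where $q'$ is its number of terminal cells and $u$ is its number of open claims. By (B), the total mass is initially at most $m2^{10m}$. It never increases, and the true record always has mass at least $s^{-q}$.

We find the cells in order of depth. Those of depth $0$ are the components of $M$. Suppose that $(K,J)$ is known to be a nonterminal cell, and that $M_K$ is known. Let $i$ be the last index in the left half of $J$. We must find
$$F=\{e\in K:\tau(e)\le i\}.$$

Let $A$ be the flat of $M_K$ spanned by those elements of $K$ which are known to satisfy $\sigma\le i$. In every possible order these elements belong to the flat $F$, so $A\subseteq F$. For each $e$, let $L(e)$ be the least value of $\sigma(e)$ over all possible orders.

If $L(e)>i$ for every $e\in K\setminus A$, then $B\cap F\subseteq A$, because $\sigma=\tau$ on $B$. So $F=A$, and we are finished with this cell.

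Otherwise choose $e\in K\setminus A$ with $L(e)$ least, so that $L(e)\le i$. We show that *every live record has an open claim about $e$.* Fix a live record and a possible order giving rise to it. Since $(K,J)$ is not terminal, $J(e)$ is contained in one half of $J$.

Suppose that $e$ is not late and that both claims about it are known. If $J(e)$ is in the left half, then $e\in A$. If it is in the right half, then $L(e)>i$. Both contradict the choice of $e$.

Suppose instead that $e$ is late and that the claim about it is known. Then $e\notin B$ and $L(e)>\tau(e)$. Since $A$ is a flat not containing $e$, the circuit $C(e)\cap K$ has another element $b\notin A$. This element is in $B$, and
$$L(b)\le\sigma(b)=\tau(b)\le\tau(e)<L(e).$$
This again contradicts the choice of $e$.

It follows that either the records with an open lower bound for $\sigma(e)$, or those with an open upper bound, carry at least half the total mass. Consider the first case; the second is symmetric. Let $a$ be a median of these lower bounds, and ask whether $\sigma(e)\ge a$. If so, records carrying at least a quarter of the total mass each lose an open claim or cease to be live. If not, records carrying at least a quarter of the total mass cease to be live. Either way, at most $7/8$ of the mass remains. We now recompute $A$ and $L$ and repeat.

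Over all cells, the number of comparisons is at most
$$\log_{8/7}\bigl(m2^{10m}s^q\bigr)=O(m+q\log s).\qquad∎$$

*Proof of Proposition 4.* Apply Lemmas 5 and 6. Each terminal cell with at most $4s$ elements is taken as one of the pieces.

Any other terminal cell $K$ has an interval $\{i\}$. Compare its elements with the right end of $S_i$, and delete those which lie beyond it. These elements are late, so they are not in $B$. The remaining elements lie in $S_i$, and the restriction of $M_K$ to them satisfies $(*)$. Take the connected components of this restriction as pieces.

Each of these components is connected in $G_B$ and lies in one slot, so it is contained in a cluster. By Lemma 5, those with more than $4s$ elements have total size at most $m/2$. The deletions cost at most $m$ comparisons. Finally, each terminal cell meets $B$ and so yields at least one piece. Hence $q\le n$, and the cost is as stated. ∎

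*Proof of Theorem 1.* The complement of $B$ is the minimum basis of the dual matroid for the reversed order. So it is enough to prove the bound with $r$ in place of $k$. We may again assume that $M$ is loopless and $m\ge2$.

If $r\le m/\log m$, Proposition 3 gives $O(m)$ comparisons. Otherwise $\log(4s)=O(\log\log(r+4))$, and it suffices to obtain the bound $O(m+r\log(4s))$.

Apply Proposition 4. Solve the pieces with at most $4s$ elements by Proposition 3, and treat each larger piece recursively, with its own value of $s$. Pieces with one element need no comparisons.

The matroids to which Proposition 4 is applied at depth $j$ of this recursion have total size at most $m/2^j$. An application to $m'$ elements which produces $n'$ pieces costs $O(m'+(n'-1)\log s)$, since its cost for one piece is absorbed in $m'$. The sum of the numbers $n'-1$ is one less than the number of final pieces. The final pieces have positive ranks adding up to $r$, so there are at most $r$ of them. All applications of Proposition 4 together therefore cost $O(m+r\log s)$.

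A final piece $K$ of rank $r_K$ has at most $4s$ elements and costs $O(|K|+r_K\log(4s))$. Summing over the final pieces completes the proof. ∎

The theorem also says something about matroids of any rank.

**Corollary 7.** *Suppose the minimum basis is known, and the weights of a specified set $X$ of $x$ elements are then changed arbitrarily. The new minimum basis can be found with $O(m+x\log\log(x+4))$ comparisons.*

*Proof.* Let $B$ be the old minimum basis. The minimum basis $B'$ of $M\setminus X$ contains $B\setminus X$. We can therefore find it by applying Theorem 1 to $(M\setminus X)/(B\setminus X)$, which has rank at most $x$.

Every element outside $B'\cup X$ is spanned by lighter elements of $B'$, and this is unaffected by the change. So the new minimum basis is that of $M|(B'\cup X)$. This matroid has corank at most $x$, and Theorem 1 applies again. ∎

## 4. Counting markings and records

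It remains to prove (A) and (B). The method, including the next lemma and the base-4 lengths below, is that of Miltersen [10, Lemma 3]. We give the details because we need to charge the factor $s$ once for each terminal cell, rather than once for each element.

Given a directed graph $G$ and a real function $z$ on its vertices, let the *length* of an arc $u\to v$ be $z(v)-z(u)$. Call a vertex set $K$ *isolated* for $z$ if it induces a connected subgraph and every arc inside $K$ is strictly shorter than every arc with exactly one end in $K$. A spanning forest will mean a forest consisting of one spanning tree for each component of $G$.

**Lemma 8.** *For each directed graph $G$ on $m$ vertices there is a family of at most $16^m$ spanning forests with the following property. For every $z$, some forest in the family induces a connected subgraph on every set which is isolated for $z$.*

*Proof.* The in-degrees of a forest are $m$ nonnegative integers with sum at most $m$, so they can be chosen in at most $\binom{2m}{m}\le4^m$ ways. The same is true of the out-degrees. For each pair of degree sequences which occurs, put one spanning forest with these degrees into the family.

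The total length of a forest $T$ is
$$\sum_v\bigl(\operatorname{indeg}_T(v)-\operatorname{outdeg}_T(v)\bigr)z(v),$$
which depends on $T$ only through its degrees. So, for every $z$, the family contains a spanning forest $T$ of minimum length.

Suppose that $K$ is isolated but $T$ is not connected on $K$. Some arc inside $K$ joins two different components of $T[K]$. The path in $T$ between its ends must leave $K$, so it contains a longer arc. Exchanging the two arcs gives a shorter spanning forest, a contradiction. ∎

*Proof of (A).* Apply Lemma 8 to $G_B$, with $z(e)$ the index of the slot containing $e$. Arcs inside a cluster have length $0$, and arcs between clusters have positive length. Thus every cluster is isolated, and the clusters are the components formed by the arcs of length $0$ in a suitable forest $T$.

There are at most $2^m$ choices for $B$, then $16^m$ for $T$, and $2^m$ for its set of arcs of length $0$. There are at most $m/(4s)$ large clusters, so their positions can be chosen in at most $2^m$ ways. The product is $2^{7m}$. ∎

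*Proof of (B).* If the terminal cell containing $e$ has depth $h$, let
$$z(e)=\sum_{j=1}^{h}\varepsilon_j(e)\,4^{-j}.$$
Here $\varepsilon_j(e)$ is $0$ or $1$ according as the cell of depth $j$ containing $e$ has the left or the right half of its parent's interval.

An arc inside a terminal cell has length $0$. For any other arc, there is a deepest cell containing both ends. If this cell has depth $j-1$, say that the arc has *level* $j$, so that $1\le j\le s$. The two ends go to different halves, since otherwise they would remain in one component. As $\tau$ is nondecreasing along arcs, the tail goes left and the head goes right. The later digits change the length by at most $4^{-j}/3$, so the length lies between $\frac23\,4^{-j}$ and $\frac43\,4^{-j}$.

Consequently, an arc inside a cell of depth $j$ has length at most $\frac13\,4^{-j}$, while an arc with exactly one end in the cell has length at least $\frac23\,4^{-j}$. Every cell is therefore isolated, and Lemma 8 gives a forest $T$ which is connected on every cell. In particular, fewer than $q$ arcs of $T$ join different terminal cells.

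Describe the record by the following data:

- the basis $B$, in at most $2^m$ ways;
- the forest $T$, in at most $16^m$ ways;
- the arcs of $T$ joining different terminal cells, with their levels, in at most $2^ms^q$ ways;
- for each nonterminal cell, the half to which its lowest-numbered element goes;
- the set of late elements, in at most $2^m$ ways.

There are fewer than $m/(4s)$ nonterminal cells at each of the depths $0,\dots,s-1$. So the fourth item can be written as a string of $m$ bits, listing the cells by depth and then by lowest-numbered element, and padding with zeros.

These data determine the record. The basis gives $G_B$ and the cells of depth $0$. Suppose the cells of depth $j-1$ have been recovered; their sizes and intervals tell us which are terminal. In a nonterminal one, the arcs of $T$ which cross between the two halves are exactly those of level $j$. Since $T$ is connected on the cell, the half of one element determines the halves of all, and hence the cells of depth $j$. The number of records is therefore at most $2^{8m}s^q$. ∎

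## 5. Conclusion

The question whether $O(m)$ deterministic comparisons suffice for every matroid remains open when the rank and the corank are both much larger than $m/\log\log m$. The main obstacle in the present argument is the factor $s^q$ in (B). A record specifies the level at which each small cell separates from the rest, although the minimum basis need not depend on that level. We use this information in Lemma 6 to ensure that all live records have an open claim about the same element, and I do not know how to do without it.

Corollary 7 gives some room for another approach. It would be enough to find, with $O(m)$ comparisons, the minimum basis for an order in which a specified set of $O(m/\log\log m)$ elements has been moved. The exact answer could then be recovered at linear cost.

Finally, only comparisons have been counted here. The algorithms examine exponentially many guesses, and no attempt has been made to reduce the constants. It would be interesting to know for which explicitly presented classes of matroids the same bounds can be achieved in polynomial time.

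## References

1. M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest and R. E. Tarjan, *Time bounds for selection*, J. Comput. System Sci. 7 (1973), 448–461.
2. B. Chazelle, *A minimum spanning tree algorithm with inverse-Ackermann type complexity*, J. ACM 47 (2000), 1028–1047.
3. M. L. Fredman, *How good is the information theory bound in sorting?*, Theoret. Comput. Sci. 1 (1976), 355–361.
4. W. Goddard, C. Kenyon, V. King and L. J. Schulman, *Optimal randomized algorithms for local sorting and set-maxima*, SIAM J. Comput. 22 (1993), 272–283.
5. R. L. Graham, A. C. Yao and F. F. Yao, *Information bounds are weak in the shortest distance problem*, J. ACM 27 (1980), 428–444.
6. D. R. Karger, *Random sampling and greedy sparsification for matroid optimization problems*, Math. Programming 82 (1998), 41–81.
7. D. R. Karger, P. N. Klein and R. E. Tarjan, *A randomized linear-time algorithm to find minimum spanning trees*, J. ACM 42 (1995), 321–328.
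8. Khanna, Putterman and Song, work on deterministic linear-time minimum spanning trees (2026), as reported in [13].
9. N. Littlestone and M. K. Warmuth, *The weighted majority algorithm*, Inform. and Comput. 108 (1994), 212–261.
10. P. B. Miltersen, *A deterministic algorithm for finding set maxima using $O(n\log\log n)$ comparisons*, arXiv:2612.43638.
11. J. Oxley, *Matroid Theory*, second edition, Oxford University Press, 2011.
12. S. Pettie and V. Ramachandran, *An optimal minimum spanning tree algorithm*, J. ACM 49 (2002), 16–34.
13. R. B. Zadeh, *Lowerbound for minimum spanning tree*, arXiv:2611.40522.
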